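\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Id}{{\rm Id}}

\title{Universal $0$-cycles on surfaces with representable ${\rm CH}_0$-group
and a question of Voisin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every family of complex surfaces with representable $\CH_0$-group, we decide
whether the very general member has a universal $0$-cycle. For irregular
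surfaces this happens exactly when the Albanese fibration has index $1$. More
precisely, the index is the least multiple of the identity of the Albanese
variety that is induced by a cycle. We obtain surfaces with representable
$\CH_0$-group, torsion-free cohomology and no universal $0$-cycle, one of them
given by explicit equations over $\Q$. This answers a question of Voisin.
\end{abstract}

\section{Introduction}

For a smooth projective complex variety $X$, let
$$a_X:\CH_0(X)_{\rm hom}\rightarrow \Alb(X)$$
be the Abel--Jacobi map. The group $\CH_0(X)$ is called representable when $a_X$
is bijective. A cycle $\Gamma\in\CH^{\dim X}(\Alb(X)\times X)$ induces the
endomorphism $t\mapsto a_X(\Gamma_*(\{t\}-\{0\}))$ of $\Alb(X)$. Following
Voisin, $\Gamma$ is a \emph{universal $0$-cycle} if this endomorphism is the
identity. Some nonzero multiple of the identity is always induced by a cycle
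\cite[Section 2]{voisin}, which allows the following

\begin{Defi} The order $\ord(X)$ is the positive generator of the group of
integers $n$ such that $n\,\Id_{\Alb(X)}$ is induced by a cycle.
\end{Defi}

Thus $X$ has a universal $0$-cycle if and only if $\ord(X)=1$. When $\ord(X)>1$,
the integral Hodge conjecture fails on $\Alb(X)\times X$.

If $\CH_0(X)$ is representable and $q(X)\neq0$, the Albanese map is a fibration
over a curve. Its index $\ind(X)$ is the gcd of the degrees of its multisections.
Voisin proved that $\ind(X)=1$ implies $\ord(X)=1$, and that the converse is false
for general fibrations over curves \cite[Section 2.2]{voisin}. Answering a
question of Colliot-Th\'el\`ene \cite{CT}, she also constructed a threefold with
representable $\CH_0$-group and no universal $0$-cycle. Her paper leads to two
questions. She treats special cases of the first in her last section, and asks the
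second in her introduction.

\begin{question}\label{qsurf} Which surfaces with representable $\CH_0$-group have
a universal $0$-cycle?
\end{question}

\begin{question}\label{qtors} Can a variety with representable $\CH_0$-group and
torsion-free integral cohomology fail to have a universal $0$-cycle?
\end{question}

We answer Question \ref{qsurf} for the very general member of every family, and
deduce a positive answer to Question \ref{qtors}.

A surface with representable $\CH_0$-group has $p_g=0$ by \cite{mumford}. Its
order is $1$ if $q=0$ or if it is ruled. By \cite[Theorem VI.13]{beauville}, the
remaining surfaces are birational to quotients
\begin{equation}\label{eqS} S=(C\times F)/G.\end{equation}
Here $C$ and $F$ are curves of positive genus, at least one of them of genus $1$.
The finite group $G$ acts faithfully on each curve and freely on the product, the
curve $E:=C/G$ has genus $1$, and $F/G\cong\PP^1$. We denote the projections by
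$$\phi:S\rightarrow E=\Alb(S),\qquad \psi:S\rightarrow\PP^1 .$$
Conversely, all these surfaces have $p_g=0$, and they have representable
$\CH_0$-group by \cite{BKL}. They form countably many irreducible families.

We deform $S$ by keeping the $G$-curve $F$ fixed and varying the curve $E$
together with the branch points of $C\rightarrow E$. The words ``very general''
refer to this deformation (see Section \ref{secdeg}). No genericity is required of
$F$.

\begin{theo}\label{main} Let $S$ be a very general surface of the form
(\ref{eqS}). Then
$$\ord(S)=\ind(S).$$
In particular, $S$ has a universal $0$-cycle if and only if the class of a fiber
of $\phi$ is primitive in $H^2(S,\Z)$ modulo torsion. The common value of the
order and the index is the following integer $\nu(S)$.

(a) If $g(C)=1$, then $G\cong\Z/d\times\Z/m$ with $d\mid m$, and
$\nu(S)=\gcd(d,\,g(F)-1)$.

(b) If $g(F)=1$, then $\nu(S)$ is the exponent of the subgroup $T\subset G$ of
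elements acting on $F$ by translation.
\end{theo}

So a very general $S$ has a universal $0$-cycle in exactly two situations: $G$ is
cyclic, or we are in case (a) with $d=2$ and $g(F)$ even. The order and the index
are unchanged by rationally connected fibrations (Lemma \ref{lebasic}), so the
theorem also applies to varieties of any dimension whose maximal rationally
connected quotient is such a surface.

\begin{coro}\label{cortors} For every $n\geq2$, there is a smooth projective
surface $S$ with representable $\CH_0$-group, torsion-free $H^*(S,\Z)$, and
$\ord(S)=n$. For $n=2$, resp.\ $n=3$, one can take a very general bielliptic
surface with group $\Z/2\times\Z/4$, resp.\ $(\Z/3)^2$.
\end{coro}

\begin{coro}\label{corihc} Let $S$ be a very general surface of the form
(\ref{eqS}). The threefold $\Alb(S)\times S$ satisfies the integral Hodge
conjecture if and only if $\ind(S)=1$ and $H_1(S,\Z)$ is torsion-free.
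\end{coro}

For the bielliptic surfaces of Corollary \ref{cortors}, this threefold has
torsion-free cohomology and $c_1=0$ in integral cohomology, and the conjecture
fails. By contrast, it holds for all threefolds with trivial canonical bundle
\cite{totaro}.

The words ``very general'' cannot be removed from Theorem \ref{main}.

\begin{theo}\label{theocm} In case (a), for any fixed $G$-curve $F$, the surface
$S$ has a universal $0$-cycle for a dense set of curves $E$ with complex
multiplication.
\end{theo}

We do not determine all the special members having a universal $0$-cycle. We do
show that the failure occurs over $\Q$ (Proposition \ref{propQ}).

Let us compare these results with earlier work. The existence statement in Theorem
\ref{main} for a primitive fiber class, and in particular for cyclic $G$, is due to
Voisin \cite[Propositions 4.1 and 4.4]{voisin}. The first surface with
representable $\CH_0$-group and no universal $0$-cycle was found by Alexandrou
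\cite{alex}. He treats bielliptic surfaces with group $(\Z/2)^2$, whose cohomology
has torsion, by degenerating $S$ with $E$ fixed. He singles out the two bielliptic
families of Corollary \ref{cortors} as the other interesting ones, and also gives a
bielliptic example where a universal $0$-cycle exists although the index is not
$1$. The divisibility of the fiber class was studied by Serrano
\cite{serrano1}, \cite{serrano2}. What is new in Theorem \ref{main} is the lower
bound for the order.

We obtain this bound by degenerating $E$ to a nodal curve. This idea comes from
Benoist and Ottem \cite{BO}, and is related to an earlier argument of Gabber
\cite{gabber}. Each degeneration restricts the image of the vanishing cycle under a
correspondence from $E$ to $S$ (Section \ref{secdeg}). A single degeneration may
say nothing about the order, for instance when $G$ is abelian and each of its
elements has a fixed point on $F$. In Section \ref{secproof} we therefore impose
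the restrictions for all vanishing cycles at once, and use the fact that a
correspondence acts linearly on $H_1$. The corollaries are proved in Section
\ref{secex}, and Theorem \ref{theocm} in Section \ref{seccm}.

\section{Correspondences from the Albanese curve}

Homology and cohomology have integral coefficients.

\subsection{The order and the index}

Let $X$ be a smooth projective variety whose Albanese variety is an elliptic curve
$E$, with Albanese map $\phi$. A cycle $\Gamma\in\CH_1(E\times X)$ gives a map
$$[\Gamma]_*:H_1(E)\rightarrow H_1(X).$$
We call such homomorphisms \emph{algebraic}. The endomorphism of $E$ induced by
$\Gamma$ acts on $H_1(E)$ as $\phi_*\circ[\Gamma]_*$. If $\Gamma=(u,f)_*[D]$ for a
smooth projective curve $D$ with morphisms $u:D\rightarrow E$ and
$f:D\rightarrow X$, then
\begin{equation}\label{eqaction}[\Gamma]_*=f_*\circ u^!,\end{equation}
where $u^!:H_1(E)\rightarrow H_1(D)$ is Poincar\'e dual to $u^*$.

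\begin{lemm}\label{lebasic} (i) $\ord(X)$ divides $\ind(X)$.

(ii) If $X'\dashrightarrow X$ is a dominant rational map of smooth projective
varieties with rationally connected general fiber, for example a birational map,
then $\ord(X')=\ord(X)$ and $\ind(X')=\ind(X)$.
\end{lemm}

\begin{proof} (i) Taking $u=\phi\circ f$ in (\ref{eqaction}) gives
$\phi_*\circ[\Gamma]_*=\deg(D/E)\,\Id$.

(ii) Resolving the map reduces us to the case of a morphism. It induces an
isomorphism of Albanese varieties, so it suffices to see that the push-forward maps
on $\CH_1(X')$ and $\CH_1(E\times X')$ are surjective. By the moving lemma, we need
only lift curves meeting the open set over which the fibers are smooth and
rationally connected. They lift because a rationally connected variety over the
function field of a complex curve has a rational point \cite{GHS}.
\end{proof}

From now on, $S$ is a surface of the form (\ref{eqS}).

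\begin{lemm}\label{leindex} The index $\ind(S)$ is the divisibility of the fiber
class $[F]$ in $H^2(S)$ modulo torsion. It divides the integer $\nu(S)$ given by
(a) or (b).
\end{lemm}

\begin{proof} As $p_g(S)=0$, every class in $H^2(S)$ is the class of a divisor. The
first statement then follows from Poincar\'e duality. Write $[F]=\iota\eta$ modulo
torsion, with $\iota=\ind(S)$.

(a) Let $m_1,\ldots,m_r$ be the ramification indices over the branch points of
$F\rightarrow\PP^1$. The inertia groups generate the abelian group $G$, so
${\rm lcm}(m_i)=m$. The reduced multiple fibers of $\psi$ have degrees $|G|/m_i$
over $E$, hence $\iota$ divides $|G|/m=d$. Since $\eta^2=0$, the integer
$K_S\cdot\eta$ is even. As $2g(F)-2=\iota\,K_S\cdot\eta$, we find that $\iota$
divides $g(F)-1$.

(b) The group $G/T$ is cyclic, and it is nontrivial because $F/G$ is rational. Let
$\sigma\in G$ lift a generator, and let $o\in F$ be a fixed point of $\sigma$. If
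$e$ is the exponent of $T$, the class of $\mathcal{O}_F(e\cdot o)$ is invariant
under $T$ and $\sigma$, hence under $G$. The generic fiber of $\phi$ is the twist of
$F$ by the Galois extension $\C(C)/\C(E)$. As ${\rm Br}(\C(E))=0$ by Tsen's theorem,
our invariant class descends to a divisor class of degree $e$ on this generic fiber.
Thus $\iota$ divides $e$.
\end{proof}

By these two lemmas, Theorem \ref{main} will follow once we prove that
\begin{equation}\label{eqgoal}\nu(S)\ \text{ divides }\ \ord(S)
\quad\text{for very general } S.\end{equation}

\subsection{Degenerating the Albanese curve}\label{secdeg}

Let $p_1,\ldots,p_s\in E$ be the branch points of $C\rightarrow E$ (possibly
$s=0$), let $E^0$ be their complement, and choose a base point $p_0\in E^0$. An
orientation preserving homeomorphism $\theta$ from $E$ to another curve $E'$ of
genus $1$ transports the branched cover $C\rightarrow E$ to a cover
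$C'\rightarrow E'$. It thus gives a surface $S'=(C'\times F)/G$ and a homeomorphism
$S\rightarrow S'$ compatible with $\phi$ and $\psi$.

The pairs $(E',\theta)$ are parameterized by the Teichm\"uller space $\mathcal{T}$
of $(E,p_0,\ldots,p_s)$. There are only finitely many homomorphisms
$\pi_1(E^0,p_0)\rightarrow G$. So, by the Riemann existence theorem, the surfaces
$S'$ form a smooth projective family over a connected finite \'etale cover
$\mathcal{H}$ of a fine moduli space of pointed curves with level structure. The
universal cover of $\mathcal{H}$ is $\mathcal{T}$. \emph{Very general} means outside
a countable union of proper closed algebraic subsets of $\mathcal{H}$.

\begin{Defi} A homomorphism $\rho:H_1(E)\rightarrow H_1(S)$ is persistent if its
transport $H_1(E')\rightarrow H_1(S')$ is algebraic for every pair $(E',\theta)$.
\end{Defi}

\begin{lemm}\label{lepersist} If $S$ is very general, every algebraic homomorphism
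$H_1(E)\rightarrow H_1(S)$ is persistent.
\end{lemm}

\begin{proof} The pairs $(\Gamma_+,\Gamma_-)$ of effective $1$-cycles on the
threefolds $E'\times S'$ are parameterized by countably many irreducible varieties
$Z$, each proper over $\mathcal{H}$. Remove from $\mathcal{H}$ the images of those
which do not dominate it. A cycle $\Gamma_+-\Gamma_-$ over a remaining point gives a
point of $Z\times_{\mathcal H}\mathcal{T}$ for some dominant $Z$. Consider the
connected component of this point. Its image in $\mathcal{T}$ is a closed analytic
subset with nonempty interior, hence is all of $\mathcal{T}$. The homology class of
the cycle is constant along the component.
\end{proof}

The following proposition is the geometric input of the proof.

\begin{prop}\label{propdeg} Let $\rho$ be persistent, and let $\lambda\subset E^0$ be
an oriented nonseparating simple closed curve. Then $\rho([\lambda])$ is an integral
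combination of classes of loops $\delta$ in $S$ with the following two properties.

(i) The loop $\psi(\delta)$ lies in an open disc of $\PP^1$ containing at most one
branch point of $F\rightarrow\PP^1$.

(ii) Either $\phi(\delta)$ is contractible in $E$, or it lies in $E^0$ and is freely
homotopic there to a power $\lambda^w$, $w\in\Z$.
\end{prop}

\begin{proof} Choose a projective family of curves $\mathcal{E}\rightarrow B$ over a
smooth pointed curve $(B,0)$, with $s+1$ disjoint sections in its smooth locus, such
that $E_0$ is a nodal plane cubic and the other fibers are smooth. For $b$ in a small
punctured disc $\Delta^*$ around $0$, let $\lambda_b\subset E_b$ be the vanishing
loop. Cutting $E$ along $\lambda$, or $E_b$ along $\lambda_b$, gives an annulus with
$s+1$ marked points. So there is an orientation preserving homeomorphism
$\theta:E\rightarrow E_b$ which respects the marked points and takes $\lambda$ to
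$\lambda_b$. We transport $\theta$ along paths in $\Delta^*$, which preserves these
properties up to isotopy. The conclusion of the proposition is topological, so it
suffices to prove it for one of the resulting surfaces $S_b$, with the transported
homomorphism $\rho_b$.

After a finite base change, the surfaces $S_b$ belong to a smooth projective family
over the locus where $\mathcal{E}\rightarrow B$ is smooth. Every $\rho_b$ is
algebraic. If $b$ avoids a countable set, a cycle inducing $\rho_b$ lies in a
component of the relative Chow variety which dominates $B$. It therefore extends to a
family of cycles over a finite cover of $B$. On this cover, move to a point above $0$
by lifting a path of $\Delta^*$. Replacing $(B,0)$ by the cover and this point, we get
a family of cycles inducing $\rho_b$ for $b\neq0$ near $0$.

After a further base change, this family is an integral combination of families
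$(u,f)_*[D_b]$, where $\mathcal{D}\rightarrow B$ is a projective family of curves
with smooth connected general fiber. We resolve the indeterminacies of the three maps
$$u:\mathcal{D}\dashrightarrow\mathcal{E},\qquad
\phi\circ f:\mathcal{D}\dashrightarrow\mathcal{E},\qquad
\psi\circ f:\mathcal{D}\dashrightarrow\PP^1,$$
and then apply semistable reduction. We may thus assume that they are morphisms near
$D_0$, and that $D_0$ is a reduced nodal curve. By (\ref{eqaction}), it remains to
treat the class $f_*u^![\lambda_b]$ for one such $\mathcal{D}$ and all small $b$.

Over a small disc, $\mathcal{E}$ and $\mathcal{D}$ retract onto their central fibers.
The Poincar\'e dual of $[\lambda_b]$ is the restriction of a class
$\alpha\in H^1(E_0)$. The normalization of each component of $D_0$ maps to $E_0$
through the normalization $\PP^1$ of $E_0$, so $u^*\alpha$ vanishes on it. Hence
$u^*\alpha\in H^1(D_0)$ comes from the dual graph of $D_0$. The restriction of such a
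class to $D_b$ is an integral combination of the Poincar\'e duals of the vanishing
loops $\delta_x$, where $x$ runs through the nodes of $D_0$. Therefore
$$f_*u^![\lambda_b]=\sum_x n_x\,[f(\delta_x)],\qquad n_x\in\Z .$$

For small $b$, the loop $\delta_x$ can be taken in any prescribed neighborhood of $x$
in $\mathcal{D}$. The continuity of $\psi\circ f$ at $x$ gives (i) for
$\delta=f(\delta_x)$. Similarly, $\phi(\delta)$ lies in a small neighborhood in
$\mathcal{E}$ of the point $(\phi\circ f)(x)\in E_0$. If this point is smooth, the
neighborhood meets $E_b$ in a disc. If it is the node, the neighborhood meets $E_b$ in
an annulus with core $\lambda_b$ and without marked points. This gives (ii).
\end{proof}

We will use the monodromy of the \'etale $G$-cover $C\times F\rightarrow S$. Away from
the respective branch points, this cover is both the pull-back of $C\rightarrow E$ by
$\phi$ and the pull-back of $F\rightarrow\PP^1$ by $\psi$. Note that the monodromy of
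a loop satisfying (i) fixes a point of $F$. Indeed, it preserves a component of the
preimage of the disc in $F$, and the stabilizer of this component is the stabilizer of
a point.

\section{Proof of Theorem \ref{main}}\label{secproof}

By Lemma \ref{lepersist}, statement (\ref{eqgoal}) follows from the next one: if
$\rho$ is persistent and
\begin{equation}\label{eqn}\phi_*\circ\rho=n\,\Id_{H_1(E)},\end{equation}
then $\nu(S)$ divides $n$.

\subsection{The case where $C$ is elliptic}\label{seca}

Here $G$ acts on $C$ by translations. We write
$$C=\C/\Lambda',\qquad E=\C/\Lambda,\qquad G=\Lambda/\Lambda',$$
and denote by $\bar\lambda\in G$ the class of $\lambda\in\Lambda=H_1(E)$. We fix a
basis $v_1,v_2$ of $\Lambda$ such that $\Lambda'=\Z\,dv_1\oplus\Z\,mv_2$.

Let $P^0\subset\PP^1$ be the complement of the $r$ branch points of
$F\rightarrow\PP^1$, and let $\epsilon_1,\ldots,\epsilon_r\in H_1(P^0)$ be the classes
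of small loops around them. Their monodromies $\gamma_1,\ldots,\gamma_r$ generate $G$,
have sum $0$, and have orders $m_1,\ldots,m_r$. Put
$$H:=\Big(\bigoplus_i\Z\epsilon_i\Big)\Big/
\Big\langle\, m_1\epsilon_1,\ldots,m_r\epsilon_r,\ \sum_i\epsilon_i\Big\rangle,$$
and let $\pi:H\rightarrow G$ be the surjection sending $\epsilon_i$ to $\gamma_i$. For
$\lambda\in\Lambda$, let $H_\lambda\subset H$ be the subgroup generated by the elements
$b\epsilon_i$ such that $b\gamma_i\in\Z\bar\lambda$.

\begin{lemm}\label{leh} The map $\psi$ induces a homomorphism $h:H_1(S)\rightarrow H$
with the following properties.

(i) One has $\pi\circ h=\phi_*$ modulo $\Lambda'$, and $h$ maps the torsion subgroup of
$H_1(S)$ isomorphically onto $\ker\pi$.

(ii) If $\rho$ is persistent and $\lambda\in\Lambda$ is primitive, then
$h(\rho(\lambda))\in H_\lambda$.
\end{lemm}

\begin{proof} The open set $S^0=\psi^{-1}(P^0)$ is a fiber bundle over $P^0$ with fiber
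$C$, so the sequence
$H_1(C)\rightarrow H_1(S^0)\rightarrow H_1(P^0)\rightarrow0$ is exact. The group
$H_1(S)$ is the quotient of $H_1(S^0)$ by the meridians of the $r$ reduced multiple
fibers, and these map to the classes $m_i\epsilon_i$. We get an exact sequence
$$H_1(C)\rightarrow H_1(S)\xrightarrow{\,h\,}H\rightarrow0 .$$
Both $\pi\circ h$ and $\phi_*$ modulo $\Lambda'$ compute the monodromy of
$C\times F\rightarrow S$, so they agree. As $\phi_*$ maps $H_1(C)$ isomorphically onto
$\Lambda'$, the snake lemma gives $\ker\phi_*\cong\ker\pi$. This group is finite and
$\Lambda$ is free, which proves (i).

A primitive $\lambda$ is the class of a simple closed curve. Let $\delta$ be one of the
loops of Proposition \ref{propdeg}, moved slightly so that it lies in $S^0$. Its first
property gives $h([\delta])=b\epsilon_i$ for some $b$ and $i$. Its second property gives
$b\gamma_i=\pi(h([\delta]))\in\Z\bar\lambda$. This proves (ii).
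\end{proof}

Let $\rho$ be persistent and satisfy (\ref{eqn}). Since $\Lambda$ is free, we can write
$h(\rho(\lambda))=\sum_i a_i(\lambda)\epsilon_i$ for some linear forms
$a_i:\Lambda\rightarrow\Z$. Lemma \ref{leh} and the definition of $H$ give:

\smallskip
(A) $\sum_i a_i(\lambda)\gamma_i=n\bar\lambda$ for all $\lambda\in\Lambda$.

(B) For each primitive $\lambda$, there is an integer $t(\lambda)$ such that
$(a_i(\lambda)-t(\lambda))\gamma_i\in\Z\bar\lambda$ for all $i$.
\smallskip

\noindent The function $t$ need not be linear. This accounts for the exception in the
next statement.

\begin{prop}\label{propalg} Conditions (A) and (B) imply that $d$ divides $2n$. If $d$
does not divide $n$, then $m$ is even and $\sum_i m/m_i$ is odd.
\end{prop}

\begin{proof} We begin with an observation on two linear forms
$a,\ell:\Lambda\rightarrow\Z$ and an integer $q$.

\smallskip
$(*)$ \emph{If $q$ divides $a(\lambda)\ell(\lambda)$ for all primitive $\lambda$, then
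$q$ divides $a(\lambda)\ell(\lambda')$ for all $\lambda,\lambda'\in\Lambda$.}
\smallskip

\noindent Indeed, evaluating at $v_1$, $v_2$ and $v_1+v_2$ shows that $q$ divides the
coefficients of the quadratic form $a\ell$. By Gauss's lemma, $q$ divides the product of
the contents of $a$ and $\ell$.

Identify $\bigwedge^2\Lambda$ with $\Z$, lift each $\gamma_i$ to
$\tilde\gamma_i\in\Lambda$, and put $\ell_i(\lambda)=\tilde\gamma_i\wedge\lambda$. Let $p$
be a prime dividing $d$, and let $q$ be the largest power of $p$ dividing $d$. As
$\Lambda'\subset q\Lambda$, we have the following congruences modulo $q$:
\begin{align}
\sum_i\ell_i&\equiv0,\label{c1}\\
\sum_i a_i(\lambda)\ell_i(\lambda')&\equiv n\,\lambda\wedge\lambda'
&&\text{for all }\lambda,\lambda',\label{c2}\\
(a_i(\lambda)-t(\lambda))\,\ell_i(\lambda)&\equiv0
&&\text{for all $i$ and all primitive }\lambda.\label{c3}
\end{align}

\emph{Step 1.} Choose any $j,k$ such that $\gamma_j,\gamma_k$ form a basis of
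$G/pG=\Lambda/p\Lambda$. Then $x:=\ell_j$ and $y:=\ell_k$ are coordinates on
$\Lambda/q\Lambda$. Subtracting $a_j$ from $t$ and from all the $a_i$ preserves (A) and
(B), so we may assume $a_j=0$. By (\ref{c3}),
\begin{equation}\label{eqt}
t(\lambda)\equiv0\ \text{ if }p\nmid x(\lambda),\qquad
t(\lambda)\equiv a_k(\lambda)\ \text{ if }p\nmid y(\lambda).
\end{equation}
Each primitive $\lambda$ falls under at least one of these cases. The vectors
$(x,y)=(1,\pm1)$ of $\Lambda/q\Lambda$ lift to primitive vectors which fall under both,
so $a_k$ vanishes on them modulo $q$. It follows that
$$a_k\equiv c\,(x+y)\quad\text{with}\quad 2c\equiv0 .$$
Hence $2t\equiv0$. By (\ref{c3}) and $(*)$, all the products
$2a_i(\lambda)\ell_i(\lambda')$ vanish modulo $q$, and (\ref{c2}) gives $q\mid2n$. As $p$
was arbitrary, $d$ divides $2n$.

If $c\equiv0$, then $t\equiv0$ and the same argument gives $q\mid n$. Assume from now on
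that $d\nmid n$, and take $p=2$. Then $q\nmid n$, so $c\equiv q/2$. As the pair $j,k$ was
arbitrary, we have also shown:
\begin{equation}\label{eqdistinct}
a_i\not\equiv a_{i'}\pmod q\quad\text{whenever $\gamma_i,\gamma_{i'}$ form a basis of }
G/2G.
\end{equation}

\emph{Step 2.} Let $N_x$, $N_y$, $N_{x+y}$ be the numbers of indices $i$ such that $\ell_i$
is congruent modulo $2$ to $x$, $y$, $x+y$ respectively. They have the same parity by
(\ref{c1}). We claim that they are odd.

By (\ref{eqt}), $t(\lambda)\equiv0$ if $x(\lambda)$ is odd, and $t(\lambda)\equiv q/2$ if
$x(\lambda)$ is even. Define linear forms
$$s_i=\begin{cases}x+y&\text{if }\ell_i\equiv y\pmod2,\\
y&\text{if }\ell_i\equiv x+y\pmod2,\\ 0&\text{otherwise.}\end{cases}$$
Checking the three nonzero classes of $\Lambda/2\Lambda$ shows that
$t(\lambda)\equiv\frac q2s_i(\lambda)$ whenever $\ell_i(\lambda)$ is odd. Hence
$t(\lambda)\ell_i(\lambda)\equiv\frac q2s_i(\lambda)\ell_i(\lambda)$ for all primitive
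$\lambda$. By (\ref{c3}), we can apply $(*)$ to $a_i-\frac q2s_i$ and $\ell_i$, and
(\ref{c2}) becomes
$$n\,\lambda\wedge\lambda'\equiv\frac q2\sum_is_i(\lambda)\ell_i(\lambda').$$
If $\lambda$ and $\lambda'$ have coordinates $(1,0)$ and $(0,1)$, the right hand side is
$\frac q2N_y$, and $\lambda\wedge\lambda'$ is odd. Since $q\nmid n$, the number $N_y$ is
odd, which proves the claim.

\emph{Step 3.} We show that $2q\nmid m$. Suppose that $2q\mid m$, and let $\lambda$ be one
of the primitive vectors $v_1$ and $v_1+2v_2$. Then $\Lambda'\wedge\lambda\subset2q\Z$, so
for these two vectors (B) gives (\ref{c3}) modulo $2q$. By Step 2, there are indices $i,i'$
with $\tilde\gamma_i\equiv v_2$ and $\tilde\gamma_{i'}\equiv v_1+v_2$ modulo $2$. Both
$\ell_i(\lambda)$ and $\ell_{i'}(\lambda)$ are odd, so
$$a_i(\lambda)\equiv t(\lambda)\equiv a_{i'}(\lambda)\pmod{2q}.$$
Thus $a_i-a_{i'}$ vanishes modulo $2q$ on $v_1$ and on $2v_2$. It therefore vanishes modulo
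$q$ on $\Lambda$, which contradicts (\ref{eqdistinct}).

The $2$-primary part of $G$ is thus $(\Z/q)^2$. So $m/m_i$ is odd if and only if
$\gamma_i\notin2G$. The number of such indices is $N_x+N_y+N_{x+y}$, which is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (a)] If $d\mid n$, then
$\nu(S)=\gcd(d,g(F)-1)$ divides $n$. Otherwise we use the Riemann--Hurwitz formula
\begin{equation}\label{eqRH}
2g(F)-2=d\,\Big(m(r-2)-\sum_i m/m_i\Big).
\end{equation}
By Proposition \ref{propalg}, the factor in parentheses is odd. Hence $\nu(S)=d/2$, and
this divides $n$ by the same proposition.
\end{proof}

\subsection{The case where $F$ is elliptic}

Recall that $G/T$ is cyclic of some order $k>1$. An element of $G\setminus T$ has a fixed
point on $F$, so it has the same order as its image in $G/T$. As $G$ acts freely on
$C\times F$, the stabilizers of the points of $C$ are contained in $T$.

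\begin{lemm}\label{leloops} There are nonseparating simple closed curves
$\lambda_0,\ldots,\lambda_s\subset E^0$ whose monodromies $g_0,\ldots,g_s$ belong to $T$
and, together with their conjugates, generate $T$.
\end{lemm}

\begin{proof} The cyclic cover $C/T\rightarrow E$ is \'etale. Its monodromy
$H_1(E)\rightarrow G/T$ kills a primitive class, which we represent by a simple closed curve
$\lambda_0\subset E^0$. For $i\geq1$, let $\lambda_i$ be obtained by pushing $\lambda_0$
across $p_i$ and across no other branch point. All these curves are homologous in $E$, so
all the $g_i$ belong to $T$.

Let $T_0\subset T$ be the normal subgroup of $G$ generated by the $g_i$. The curves
$\lambda_0$, $\lambda_i$ and a small loop around $p_i$ bound a pair of pants, so this small
loop has trivial monodromy in $G/T_0$. Thus $G/T_0$ is a quotient of
$\pi_1(E)/\langle\lambda_0\rangle\cong\Z$. Let $\sigma\in G$ lift a generator of $G/T_0$. It
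generates $G/T$, so it has order $k$. Hence $|G/T_0|\leq k$, and $T_0=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (b)] Let $\rho$ be persistent and satisfy
(\ref{eqn}). We apply Proposition \ref{propdeg} to $\lambda_i$. Let $\delta$ be one of the
resulting loops, with $\phi(\delta)$ homotopic to $\lambda_i^w$ in $E^0$. Its monodromy is
conjugate to the translation $g_i^w$, and it fixes a point of $F$. So $g_i^w=1$. The other
loops have zero image in $H_1(E)$. It follows that
$n[\lambda_i]=\phi_*(\rho([\lambda_i]))$ is divisible by the order of $g_i$, and hence so is
$n$. As $T$ is abelian, Lemma \ref{leloops} shows that the exponent of $T$ divides $n$.
\end{proof}

\section{Examples for Question \ref{qtors}}\label{secex}

We use the notation of Section \ref{seca}.

\begin{proof}[Proof of Corollary \ref{cortors}] The cohomology of a surface is torsion-free
if its $H_1$ is. By Lemma \ref{leh}(i), this holds in case (a) if and only if
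$$|H|=m_1\cdots m_r/m\quad\text{equals}\quad|G|.$$
For the bielliptic surfaces with groups $\Z/2\times\Z/4$ and $(\Z/3)^2$, the ramification
indices are $(2,4,4)$ and $(3,3,3)$. So the equality holds, and Theorem \ref{main} gives the
orders $2$ and $3$.

For arbitrary $n\geq2$, let $F$ be the plane Fermat curve of degree $N=2n$, with the diagonal
action of $G=\mu_N^3/\mu_N\cong(\Z/N)^2$. Let $G$ act on a very general elliptic curve $C$
through an isomorphism $G\cong C[N]$. The quotient $F/G$ is a line, and the ramification
indices are $(N,N,N)$. Thus $|H|=N^2=|G|$, and
$$\ord(S)=\gcd\big(N,\,N(N-3)/2\big)=n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{corihc}] On a threefold, only curve classes are in
question. The K\"unneth formula gives
$$H_2(E\times S)=H_2(E)\oplus{\rm Hom}(H_1(E),H_1(S))\oplus H_2(S),$$
and the first and last summands consist of algebraic classes. If $H_1(S)$ is torsion-free, the
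Hodge classes in the middle summand are the endomorphisms of $E$. If moreover $\ind(S)=1$, they
are algebraic, as we see by composing their graphs with a universal $0$-cycle.

Conversely, assume that the integral Hodge conjecture holds. Then $\ord(S)=1$, so $\ind(S)=1$ by
Theorem \ref{main}. In case (b) this means that $T$ is trivial, so $C\rightarrow E$ is \'etale.
We are therefore always in case (a). Let $K$ be the torsion subgroup of $H_1(S)$. Every
homomorphism $\Lambda\rightarrow K$ is a torsion class, hence a Hodge class, hence algebraic. By
Lemmas \ref{lepersist} and \ref{leh}, we get $K\cong h(K)\subset H_\lambda$ for all primitive
$\lambda$.

If $d=1$, then $H_{v_1}=0$ and we are done. Otherwise $d=2$ and $g(F)$ is even. Since $n=1$ is
realized, Steps 2 and 3 in the proof of Proposition \ref{propalg} apply. They show that $m/2$ is
odd, and that the set $I=\{i: m_i\text{ even}\}$ is partitioned into three nonempty subsets
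according to the value of the involution $(m_i/2)\gamma_i$. The $2$-primary part of $H$ is
$(\Z/2)^I/\langle(1,\ldots,1)\rangle$. For $\lambda=v_1$ and $\lambda'=v_1+(m/2)v_2$, the groups
$H_\lambda$ and $H_{\lambda'}$ are spanned by the basis vectors in two different subsets of the
partition. The third subset being nonempty, $H_\lambda\cap H_{\lambda'}=0$. Hence $K=0$.
\end{proof}

\subsection{An example over $\Q$}

Reduction modulo a prime can replace the degeneration of $E$, as in the counterexamples to the
integral Hodge conjecture over number fields in \cite{totaroQ}. For $u\in\Q$, $u\neq1$, consider
the curves
$$C_u:\ x^3+y^3+z^3=3u\,xyz,\qquad F:\ Y^2=X^3+1.$$
Let $G=\mu_3\times\Z/3$. An element $\omega\in\mu_3$ acts by
$$(x:y:z)\mapsto(x:\omega y:\omega^2z),\qquad (X,Y)\mapsto(\omega X,Y).$$
A generator $\tau$ of $\Z/3$ acts on $C_u$ by permuting the coordinates cyclically, and on $F$ as
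the translation by the point $(0,1)$, which has order $3$. On $C_u$, the group $G$ acts by the
translations of order dividing $3$. So $S_u=(C_u\times F)/G$ is a bielliptic surface defined over
$\Q$. Its cohomology is torsion-free by the proof of Corollary \ref{cortors}.

\begin{prop}\label{propQ} If the numerator of $u-1$ is divisible by a prime $p\neq3$, then the
complex surface $S_u$ has no universal $0$-cycle. This applies for example to $u=3$.
\end{prop}

\begin{proof} We identify $\C$ with the field $\C_p$, with valuation $v$. Modulo $p$, the curve
$C_u$ becomes the triangle $\prod_{\omega^3=1}(x+\omega y+\omega^2z)=0$, and $\tau$ preserves each
side. Hence $C_u$ is a Tate curve $\mathbb{G}_m/q^{\Z}$, on which $\tau$ is the multiplication by
a primitive cube root of unity. The quotient $E=C_u/G$ is again $\mathbb{G}_m/q^\Z$, and
$C_u\rightarrow E$ is the cube map.

Let $K$ be the completion of the rational function field $\C_p(\xi)$ for the Gauss valuation with
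$v(\xi)$ an irrational number. Its value group is $\Q\oplus\Z\,v(\xi)$. Taking the coefficient of
$v(\xi)$ defines a homomorphism
$$w:E(K)=K^*/q^{\Z}\rightarrow\Z,\qquad w(\xi)=1.$$
A universal $0$-cycle would provide a $0$-cycle on $S_{u,K}$ with Albanese image $\xi$. So it
suffices to show that the Albanese image of every closed point lies in $w^{-1}(3\Z)$.

Let $L/K$ be a finite extension, let $Q\in S_u(L)$, and represent $\phi(Q)$ by $a\in L^*$. Choose a
cube root $\zeta$ of $a$. There is a unique point $b\in F(\overline L)$ such that $(\zeta,b)$ maps
to $Q$. As $Q$ is defined over $L$, an element of ${\rm Gal}(\overline L/L)$ sending $\zeta$ to
$\tau^i\zeta$ sends $b$ to $\tau^ib$. It follows that $3b\in F(L)$ and $L(b)=L(\zeta)$. The curve
$F$ has $j$-invariant $0$, so it has good reduction over $\C_p$, and multiplication by $3$ is finite
\'etale on its smooth model. Hence $L(b)/L$ is unramified, and $v(\zeta)\in v(L^*)$. Thus $a$ is the
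product of a cube and a unit in $L$, and $w(N_{L/K}(a))\in3\Z$.
\end{proof}

\section{The case of complex multiplication}\label{seccm}

We are again in case (a). The lattices $\Lambda'\subset\Lambda$ and the $G$-curve $F$ are fixed,
and the surfaces $S$ are parameterized by the oriented complex structures on $\Lambda_\R$. Put
$\Lambda_i=\Lambda'+\Z\tilde\gamma_i$, so that $m\Lambda\subset\Lambda_i$ and
$\sum_i\Lambda_i=\Lambda$.

\begin{proof}[Proof of Theorem \ref{theocm}] The $i$-th reduced multiple fiber of $\psi$ is
$E_i=\Lambda_\R/\Lambda_i$, and $\phi$ restricts to the natural isogeny $E_i\rightarrow E$. If an
endomorphism $a$ of $E$ satisfies $a\Lambda\subset\Lambda_i$, it factors through a morphism
$E\rightarrow E_i\subset S$, and the graph of this morphism induces $a$. It is therefore enough to
write $\Id_E$ as a sum of such endomorphisms.

Let $p$ be a prime dividing $m$, and let $q_p$ be the largest power of $p$ dividing $m$. As the
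$\Lambda_i$ generate $\Lambda$, there are vectors $w_p,w_p'$, each lying in one of the $\Lambda_i$,
which form a basis of $\Lambda/q_p\Lambda$. Let $\mathcal{A}$ be the set of
$A\in{\rm End}_\Z(\Lambda)$ such that
$$Aw_p\equiv w_p,\qquad Aw'_p\equiv0\pmod{q_p\Lambda}\qquad\text{for all }p\mid m.$$
It is a coset of $m\,{\rm End}_\Z(\Lambda)$. Choose integers $c_p$ congruent to $1$ modulo $q_p$ and
to $0$ modulo $m/q_p$. For $A\in\mathcal{A}$, we have
$$\Id=\sum_pc_pA+\sum_pc_p(\Id-A)+\Big(1-\sum_pc_p\Big)\Id .$$
Here $c_pA$ maps $\Lambda$ into $\Z w_p+m\Lambda$, and $c_p(\Id-A)$ maps it into $\Z w'_p+m\Lambda$.
The last term maps it into $m\Lambda$. So each term maps $\Lambda$ into one of the $\Lambda_i$, and
$S$ has a universal $0$-cycle as soon as some $A\in\mathcal{A}$ is complex linear.

A real endomorphism of $\Lambda_\R$ with nonreal eigenvalues is complex linear for a unique oriented
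complex structure. This structure depends continuously on the endomorphism, and is unchanged by
scaling. Since $\mathcal{A}$ is a coset of a lattice, the positive real multiples of its elements are
dense in ${\rm End}_\R(\Lambda_\R)$. The complex structures obtained from $\mathcal{A}$ are therefore
dense, and for each of them $E$ has complex multiplication by $\Z[A]$.
\end{proof}

\end{document}
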